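\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Op}{\Omega^\perp}
\newcommand{\dt}{\Delta t}
\newcommand{\ez}{\hat z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\sT}{\mathsf T}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Free-surface Stokes problem: unconditional stability and convergence at arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slow gravity-driven flows of ice, lava and mantle rock are described by a Stokes problem coupled to an equation for the surface height. Tominec, Lundgren, L\"ofgren and Ahlkrona gave a first-order scheme for this system that is energy stable for every time step, provided that the computed surface stays Lipschitz continuous and above the bed. We construct schemes of every order that need neither proviso and do not iterate on the geometry after start-up. For every time step they are uniquely solvable, satisfy an exact total energy balance and conserve volume. We also prove that they converge to regular solutions with no relation between the time step and the mesh size, in two and three dimensions and for all power-law exponents $1<p\le2$. On uniform periodic surface grids, with suitable velocity spaces, the spatial order is optimal. The second-order scheme needs one coupled Stokes solve per step.
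\end{abstract}

\section{Introduction}
Glaciers, lava and the Earth's mantle creep under their own weight. Their velocity solves a Stokes problem on a domain whose upper boundary is carried by that same velocity. Each new position of the boundary costs a new Stokes solve, so one wants long time steps, high order and no iteration on the geometry. In this paper we construct schemes with these three properties, and we prove that they are stable and convergent.

\paragraph{Related work.}
The free-surface stabilization algorithm (FSSA) of Kaus, M\"uhlhaus and May \cite{KMM} lengthens the usable time step by anticipating the change in surface load. It was adapted to ice sheets in \cite{LAH} and derived variationally in \cite{NGSP}. Kramer, Wilson and Davies \cite{KWD} instead make the height an unknown of the Stokes system. A conditional stability result for the Navier--Stokes version, using artificial viscosity in the surface equation, is given in \cite{ABDQ}.

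The closest work is that of Tominec, Lundgren, L\"ofgren and Ahlkrona \cite{TLLA}. They found the total energy balance of the coupled problem, and a symmetric FSSA-type term with which explicit Euler inherits the energy estimate for every time step and conserves volume. Their scheme is of first order. Their analysis assumes that the computed surface remains Lipschitz continuous and above the bed, and it leaves error estimates and higher-order integrators open.

Ahlkrona, Henry and L\"ofgren \cite{AHL} have since developed and tested fully implicit second-order schemes, which iterate on the geometry. Bueler \cite{Bue} bounds the finite element error of one regularized implicit step, including the thickness constraint, under conjectured continuity and coercivity properties. Convergence proofs exist for related Newtonian interface problems. These include semidiscrete two-phase Navier--Stokes flow on high-order curved meshes \cite{LMQ} and Stokes flow driven by surface tension \cite{BGV}. We know of no earlier convergence proof for a full discretization of the problem studied here.

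\paragraph{Contributions of the present paper.}
For each $m\ge1$ we give an $m$-stage scheme and prove two results.
\begin{enumerate}
\item For every mesh and every time step, the scheme is uniquely solvable, satisfies the total energy balance with equality and conserves volume (Theorem~\ref{thm:stab}). Nothing is assumed about the computed solution. This extends the stability result of \cite{TLLA} to all orders and removes its hypotheses.
\item If the exact solution is regular, the $H^{1/2}$ error of the height and the $H^1$ error of the velocity are $O(\dt^{m+1})$ plus a spatial error, with no CFL condition (Theorem~\ref{thm:conv}). The computational surfaces converge in the Lipschitz norm. The theorem covers the elements, lateral walls and power laws of \cite{TLLA} over convex base domains. For splines of degree $k$ on periodic grids it yields the optimal spatial order $h^{k+1/2}$ (Proposition~\ref{prop:rates}).
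\end{enumerate}
The construction separates the surface $\sigma$ that bounds the computational domain from the height $S$ that loads it. We extrapolate $\sigma$, limit it, and advance $S$ by Gauss collocation. Extrapolating coefficients inside an algebraically stable Runge--Kutta method is a device from gradient flows \cite{GZW}. Here it would leave the transport of the surface explicit, which costs a derivative in the error equation. We therefore add and subtract a transport term, in the spirit of \cite{DE}, and project it so that it changes neither energy nor volume. This projection and an error analysis in $H^{1/2}$, where the Stokes problem loses no derivative, are the main new ingredients.

\paragraph{Paper organization.}
Section~\ref{sec:model} sets up the model and the spaces. Section~\ref{sec:cont} estimates the response of the Stokes problem to a change of surface. Section~\ref{sec:disc} defines the schemes and proves stability, and Section~\ref{sec:err} proves convergence. Section~\ref{sec:final} discusses the limits of the results.

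\section{Mathematical model}\label{sec:model}
\subsection{Governing equations}
Let $d\in\{2,3\}$, and let $\Op$ be an interval, a Lipschitz polygon or the torus $\mathbb R^{d-1}/\mathbb Z^{d-1}$. Variables are dimensionless. For Lipschitz functions $\tilde b<\sigma$ on $\overline{\Op}$ and a vector field $v$, put
\[
\Omega(\tilde b,\sigma)=\{(x,z):x\in\Op,\ \tilde b(x)<z<\sigma(x)\},
\]
\[
v|_\sigma(x)=v(x,\sigma(x)),\qquad \nu_\sigma=(-\nabla\sigma,1),\qquad B_\sigma v=v|_\sigma\cdot\nu_\sigma .
\]
We are given a bed $b$, an initial height $s_0$ and a source $a\in C([0,\hat t\,];L^2(\Op))$. The height $s$, velocity $u$ and pressure $\pi$ solve
\begin{equation}\label{eq:model}
\partial_ts=B_su+a\ \text{ in }\Op,\qquad
-\nabla\cdot\sT=-\rho g\ez,\quad \nabla\cdot u=0\ \text{ in }\Omega(t)=\Omega(b,s(t)),
\end{equation}
where
\[
\sT=\tau-\pi I,\qquad \tau=2\mu Du,\qquad \mu=\mu_0|Du|^{p-2},\qquad 1<p\le2,
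\]
and $Du$ is the symmetric gradient. The fluid sticks to the bed, and $\sT\nu_s=0$ on the surface. On the lateral walls, if there are any, $u\cdot n$ and the tangential traction vanish. We write $u^\perp$ for the horizontal part of $u|_s$.

\subsection{Weak formulation and function spaces}
The symbols $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_\infty$ refer to $L^2(\Op)$ and $L^\infty(\Op)$, and $\bar f$ is the mean of $f$. For $0\le\theta\le1$ we norm $H^\theta(\Op)$ by $\|f\|_\theta=\|(I-\Delta)^{\theta/2}f\|$, with the Neumann or periodic Laplacian. By \emph{interpolation} we mean the Heinz inequality: for self-adjoint $\Lambda_1,\Lambda_2\ge I$ and linear $T$, the bounds $\|Tf\|\le M_0\|f\|$ and $\|\Lambda_2Tf\|\le M_1\|\Lambda_1f\|$ imply
\[
\|\Lambda_2^{1/2}Tf\|\le\sqrt{M_0M_1}\,\|\Lambda_1^{1/2}f\|.
\]
In particular, multiplication by a Lipschitz function is bounded on $H^{1/2}$.

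Let $V(\tilde b,\sigma)$ consist of the $H^1$ fields on $\Omega(\tilde b,\sigma)$ that vanish on the bed and are tangent to the walls. A solution with bounded stress satisfies
\begin{equation}\label{eq:weak}
(\sT,\nabla v)_{\Omega(t)}+\rho g(\ez,v)_{\Omega(t)}=0\qquad\forall v\in V(b,s(t)).
\end{equation}

Let $Z_h$ be a finite-dimensional space of continuous piecewise polynomials on $\Op$ that contains the constants, and let $P_h$ be its $L^2$ projection. Let $b_h$ be a Lipschitz approximation of $b$. For $\sigma\in Z_h$ with $\sigma>b_h$, write $\Omega_\sigma=\Omega(b_h,\sigma)$. Let $X_h(\sigma)\subset V(b_h,\sigma)$ be a finite-dimensional space whose members satisfy
\begin{equation}\label{eq:div}
(\nabla\cdot v,1)_{\Omega_\sigma}=(\nabla\cdot v,z)_{\Omega_\sigma}=0 .
\end{equation}
The discretely divergence-free Taylor--Hood velocities are the main example.

\subsection{Surface representations and integration domains}
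The first lemma is the observation behind the energy balance of \cite{TLLA}.

\begin{lemma}[Gravity as a surface load]\label{lem:load}
If $v\in V(\tilde b,\sigma)$ satisfies \eqref{eq:div} on $\Omega(\tilde b,\sigma)$, then $(B_\sigma v,1)=0$ and $(\ez,v)_{\Omega(\tilde b,\sigma)}=(\sigma,B_\sigma v)$.
\end{lemma}
\begin{proof}
Apply the divergence theorem to $v$ and to $zv$. Only the upper surface contributes, and there $v\cdot n\,dS=B_\sigma v\,dx$ and $z=\sigma$.
\end{proof}

To compare domains we use a smoothing change of variables, as in water wave theory \cite{Lan}. Let $\cG_M$ be the convex set of pairs $(\tilde b,\sigma)$ with $W^{1,\infty}$ norms at most $M$ and $\sigma-\tilde b\ge1/M$. Put $\hat\Omega=\Op\times(0,1)$.

\begin{lemma}[Uniform flattening]\label{lem:flat}
Let $\Op$ be convex or the torus. There is a linear map $(\tilde b,\sigma)\mapsto\vartheta$ with
\begin{equation}\label{eq:flat}
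\|\vartheta\|_{H^1(\hat\Omega)}\le C(\|\tilde b\|_{1/2}+\|\sigma\|_{1/2})
\end{equation}
such that, for pairs in $\cG_M$, the map $\Theta(x,\zeta)=(x,\vartheta(x,\zeta))$ is bi-Lipschitz from $\hat\Omega$ onto $\Omega(\tilde b,\sigma)$. For such pairs,
\begin{equation}\label{eq:korn}
\|v|_\sigma\|_{1/2}\le C\|v\|_{H^1}\quad(v\in H^1),\qquad
\|v\|_{H^1}\le C\|Dv\|_{L^2}\quad(v\in V(\tilde b,\sigma)).
\end{equation}
All constants depend only on $M$ and $\Op$.
\end{lemma}
\begin{proof}
\textbf{(i) The map.} Extend $\tilde b$ and $\sigma$ to $\mathbb R^{d-1}$, periodically or by Stein's operator. Let $H_r$ be the Gaussian smoothing with symbol $e^{-r^2|\xi|^2}$, and set
\[
\vartheta=\zeta H_{\kappa(1-\zeta)}\sigma+(1-\zeta)H_{\kappa\zeta}\tilde b .
\]
Since $|\partial_rH_rf|\le C\|\nabla f\|_{L^\infty}$, we have $|\partial_\zeta\vartheta-(\sigma-\tilde b)|\le C\kappa M$ on $\cG_M$. For small fixed $\kappa>0$ this gives $\partial_\zeta\vartheta\ge1/(2M)$. Also $|\nabla\vartheta|\le C$, so $\Theta$ is bi-Lipschitz. Plancherel's theorem and
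\[
\int_0^\infty|\xi|^2(1+r^2|\xi|^2)e^{-2r^2|\xi|^2}dr=C|\xi|
\]
give \eqref{eq:flat}. The trace theorem for $v\circ\Theta$ gives the first bound in \eqref{eq:korn}.

\step{(ii) Korn's inequality.} If a bounded domain is star-shaped with respect to a ball $O$, then $\|\nabla v\|_{L^2}\le C(\|Dv\|_{L^2}+\|\nabla v\|_{L^2(O)})$, where $C$ depends only on $d$ and the ratio of the two diameters \cite[Ch.~I, \S2]{OSY}. Extend $v$ by zero to $\{-M'<z<\sigma(x)\}$, over one period cell in the periodic case. For large $M'$, this domain is star-shaped with respect to a fixed ball below the level $-M-M\operatorname{diam}\Op$, and $v=0$ on that ball. Poincar\'e's inequality in $z$ completes the proof.
\end{proof}

\section{Continuous problem analysis}\label{sec:cont}
In this section we show that an $H^{1/2}$ change of the surface causes an $H^1$ change of the velocity of at most the same size.

\subsection{Regularity assumption}
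The following assumption concerns only the exact solution, and it is used only for convergence. The integers $m,k\ge1$ will be the number of stages and the degree of $Z_h$.

\medskip\noindent\textbf{(R)} $\Op$ is convex or the torus, $\min(s-b)>0$, and
\[
b\in W^{k+2,\infty},\qquad s\in C^{m+2}([0,\hat t\,];W^{k+2,\infty}),\qquad u^\perp\in C^{m+1}([0,\hat t\,];H^{1/2}).
\]
Uniformly in $t$, we have $u^\perp\in W^{k+1,\infty}(\Op)$, $u\in W^{2,\infty}(\Omega(t))$ and $\tau,\pi\in L^\infty\cap W^{1,3}(\Omega(t))$.
\medskip

The strain rate is allowed to vanish. For $p=2$ on the torus, elliptic regularity gives (R) whenever $b<s$ are smooth.

Under (R) the viscosity is bounded below. Testing \eqref{eq:weak} with $u$ and using Lemma~\ref{lem:load} gives $c\|Du\|_{L^2}^2\le-\rho g(s-\bar s,B_su)$. By \eqref{eq:korn},
\begin{equation}\label{eq:small}
\|u^\perp\|_{1/2}\le C_0\|s-\bar s\| .
\end{equation}

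We extend the solution to the cylinder $\Op\times(-M,M)$ using the coordinate $\zeta=(z-b)/(s-b)$. Let $\check u$ be the Piola transform of $u$ in the coordinates $(x,\zeta)$. Continue it across $\zeta=0$ by
\[
\check u_x(x,-\zeta)=\sum_l\omega_l\check u_x(x,\kappa_l\zeta),\qquad
\check u_\zeta(x,-\zeta)=-\sum_l\omega_l\kappa_l^{-1}\check u_\zeta(x,\kappa_l\zeta),
\]
where the $\kappa_l>0$ are small and distinct and $\sum_l\omega_l(-\kappa_l)^j=1$ for $j=-1,0,1$. Do the same across $\zeta=1$ and transform back. The extended $u$ is divergence-free, tangent to the walls and bounded in $W^{2,\infty}$. With more terms, the construction preserves any finite order of smoothness.

We extend $\pi$ by Stein's operator. We extend $\tau$ and $E:=Du|_{\Omega(t)}$ evenly and $2$-periodically in $\zeta$. Then $\sT=\tau-\pi I$ is bounded in $L^\infty\cap W^{1,3}$, and throughout the cylinder
\begin{equation}\label{eq:ext}
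\tau=2\mu_0|E|^{p-2}E,\qquad |E-Du|\le C\big((z-s)_++(b-z)_+\big).
\end{equation}
The last bound holds because $E-Du$ is Lipschitz in $z$ and vanishes in $\Omega(t)$.

\subsection{A viscosity floor}
The schemes use the stress law
\[
\tau_L(A)=2\mu_0\min(|A|,L)^{p-2}A
\]
with a parameter $L\ge1$. This changes nothing when $p=2$. For any $p$, it agrees with the power law on the exact solution once $L\ge\|Du\|_{L^\infty(\Omega(t))}$.

\begin{lemma}[Monotonicity]\label{lem:mono}
The map $\tau_L$ is continuous and strongly monotone, and for all matrices $A,E,F$,
\[
(\tau_L(A)-\tau_L(E)):(A-F)\ge c|A-F|^2-C(|F-E|^p+|F-E|^2).
\]
\end{lemma}
\begin{proof}
We have $\tau_L=W'$ with $W(A)=2\mu_0\int_0^{|A|}\min(r,L)^{p-2}r\,dr$. For $|A|\ne0,L$, the eigenvalues of $W''(A)$ lie between $2\mu_0(p-1)L^{p-2}$ and $2\mu_0(|A|^{p-2}+L^{p-2})$. Put $\mathcal B(F,E)=W(F)-W(E)-\tau_L(E):(F-E)$. Integrate along segments and use $\int_0^1|E+\theta(F-E)|^{p-2}d\theta\le C|F-E|^{p-2}$. This gives strong monotonicity and
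\[
c|F-E|^2\le\mathcal B(F,E)\le C(|F-E|^p+|F-E|^2).
\]
The left side of the claim equals $\mathcal B(A,E)+\mathcal B(F,A)-\mathcal B(F,E)$.
\end{proof}

\subsection{Stability of the Stokes problem under a change of surface}
\begin{proposition}[Surface error to velocity error]\label{prop:stokes}
Assume (R) and $L\ge\|Du\|_{L^\infty(\Omega(t))}$. Let $(b,s(t))$ and $(\tilde b,\sigma)$ lie in $\cG_M$, and put $\tilde\Omega=\Omega(\tilde b,\sigma)$. Let $X$ be a closed subspace of $V(\tilde b,\sigma)$, let $\phi\in L^2(\Op)$, and let $U\in X$ satisfy
\[
(\tau_L(DU),Dv)_{\tilde\Omega}+\rho g(\phi-\sigma,B_\sigma v)=-\rho g(\ez,v)_{\tilde\Omega}\qquad\forall v\in X .
\]
Then
\[
\|U-u\|_{H^1(\tilde\Omega)}+\|U|_\sigma-u|_s\|_{1/2}\le C(\|\sigma-s\|_{1/2}+\|\phi-s\|+\cA),
\]
where $C$ is independent of $t,\tilde b,\sigma,\phi,X$, and
\begin{equation}\label{eq:A}
\cA=\|\tilde b-b\|_{1/2}+\inf_{v\in X}\|u-v\|_{H^1(\tilde\Omega)}^{p/2}+\sup_{v\in X,\ \|v\|_{H^1}\le1}(\pi,\nabla\cdot v)_{\tilde\Omega}.
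\end{equation}
\end{proposition}
The exponent $p/2$ is familiar from power-law flow on a fixed domain \cite{BL}.
\begin{proof}
Put $\delta=\|\sigma-s\|_{1/2}+\|\tilde b-b\|_{1/2}$.

\step{(i) Residual of the exact stress.} For $v\in V(\tilde b,\sigma)$ let $R(v)=(\sT,\nabla v)_{\tilde\Omega}+\rho g(\ez,v)_{\tilde\Omega}$. Let $\Theta_0,\Theta_1$ be the maps of Lemma~\ref{lem:flat} for $\Omega(t)$ and $\tilde\Omega$. Put $\psi=\vartheta_1-\vartheta_0$ and $\hat v=v\circ\Theta_1$. Both maps fix $x$, so $\hat v\circ\Theta_0^{-1}\in V(b,s)$. Subtracting \eqref{eq:weak} for this test function gives
\[
R(v)=\int_{\hat\Omega}\big[(\sT\circ\Theta_1)\operatorname{cof}\nabla\Theta_1-(\sT\circ\Theta_0)\operatorname{cof}\nabla\Theta_0\big]:\nabla\hat v+\rho g\int_{\hat\Omega}\partial_\zeta\psi\,\hat v_z .
\]
The cofactor matrices are bounded and affine in $\nabla\vartheta$. Since $\cG_M$ is convex, the maps $\Theta_\theta=(1-\theta)\Theta_0+\theta\Theta_1$ are uniformly bi-Lipschitz. Hence
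\[
\|\sT\circ\Theta_1-\sT\circ\Theta_0\|_{L^2}\le\|\psi\|_{L^6}\int_0^1\|\partial_z\sT\circ\Theta_\theta\|_{L^3}\,d\theta\le C\|\psi\|_{H^1}.
\]
With $\sT\in L^\infty$ and \eqref{eq:flat}, we obtain $|R(v)|\le C\delta\|v\|_{H^1}$.

\step{(ii) Mismatch of the extensions.} Integrate \eqref{eq:ext} in $z$. The height differences are bounded and $p+1\ge2$, so
\[
\int_{\tilde\Omega}|E-Du|^p+|E-Du|^2\le C\int_{\Op}|\sigma-s|^{p+1}+|\tilde b-b|^{p+1}\le C\delta^2 .
\]

\step{(iii) Energy estimate.} Let $u^*$ be the best $H^1$ approximation of $u$ in $X$, and put $v=U-u^*$. Since $0\in X$, the norm $\|u-u^*\|_{H^1}$ is bounded, and it is therefore at most $C\cA$. By \eqref{eq:ext} we have $\tau=\tau_L(E)$, so
\[
(\tau_L(DU)-\tau_L(E),Dv)_{\tilde\Omega}=-R(v)-(\pi,\nabla\cdot v)_{\tilde\Omega}-\rho g(\phi-\sigma,B_\sigma v).
\]
Apply Lemma~\ref{lem:mono} with $A=DU$ and $F=Du^*$, and then use (i), (ii) and \eqref{eq:korn}. This gives
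\[
\|v\|_{H^1}^2\le C(\delta+\|\phi-s\|+\cA)\|v\|_{H^1}+C(\delta^2+\cA^2),
\]
which proves the bound on $U-u$.

\step{(iv) Traces.} Write
\[
U|_\sigma-u|_s=(U-u)|_\sigma+(\sigma-s)\int_0^1(\partial_zu)|_{s+\theta(\sigma-s)}\,d\theta .
\]
The first term is bounded by \eqref{eq:korn}. The integral is bounded in $W^{1,\infty}(\Op)$, so the second term has $H^{1/2}$ norm at most $C\|\sigma-s\|_{1/2}$.
\end{proof}

\section{Discretized Stokes/free-surface problem and its stability}\label{sec:disc}
\subsection{Gauss collocation on a predicted geometry}
Fix $m\ge1$ and a symmetric positive semidefinite operator $J$ on $Z_h$, possibly zero. Let $c_i$ and $\beta_i$ be the $m$ Gauss nodes and weights on $(0,1)$. Put $t^n=n\dt$ and, within a step, $t_i=t^n+c_i\dt$. Let $\mathcal P_m$ denote the continuous functions of time that are polynomials of degree at most $m$ on each step. We write $Y^n=Y(t^n)$, $Y_i=Y(t_i)$ and $Y_i'=Y'(t_i)$. Given $S^0\in Z_h$, the prescribed volume $\mathcal V\in\mathcal P_m$ is defined by
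\[
\mathcal V(0)=(S^0-b_h,1),\qquad \mathcal V_i'=(a_i,1).
\]

For scalar or vector functions with components in $Z_h$, set
\[
[\chi]_h=\|\chi\|_{W^{1,\infty}}+\sup_{x,x'}\frac{|\nabla\chi(x)-\nabla\chi(x')|}{|x-x'|+h},
\]
where $x,x'$ range over the interiors of elements. This is a discrete $W^{2,\infty}$ norm. The admissible surfaces and transport fields are the compact convex sets
\begin{align*}
\Sigma_h&=\{\sigma\in Z_h:\ \sigma\ge b_h+1/L,\ [\sigma]_h\le L\},\\
W_h(\sigma)&=\{w\in Z_h^{d-1}:\ w\cdot n=0\text{ on }\partial\Op,\ [w]_h\le L,\ \|w\|_{1/2}\le L\|\sigma-\bar\sigma\|\}.
\end{align*}
We always take $L\ge1+\|b_h\|_\infty$, so that the constant $L$ lies in $\Sigma_h$. Also $0\in W_h(\sigma)$.

Let $Q_\sigma$ be the $L^2$ projection of $Z_h$ onto the orthogonal complement of $\operatorname{span}\{1,\sigma\}$. For $w\in W_h(\sigma)$ define
\begin{equation}\label{eq:K}
N_wf=P_h\big(w\cdot\nabla f+\tfrac12f\,\nabla\cdot w\big),\qquad K=Q_\sigma N_wQ_\sigma .
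\end{equation}
Both operators are skew-symmetric on $Z_h$, and $K1=K\sigma=0$.

The scheme computes $S\in\mathcal P_m$ with values in $Z_h$. A step with $n\ge2$ has three parts.
\begin{enumerate}
\item \emph{Predict.} Extrapolate the heights $S_j$, and the horizontal parts of $U_j|_{\sigma_j}$, from the last $m+1$ stage times by polynomials of degree $m$. Call the values at $t_i$ $\hat\sigma_i$ and $\hat w_i$.
\item \emph{Limit.} Let $\sigma_i$ be the $H^{1/2}$-nearest point to $\hat\sigma_i$ in $\{\sigma\in\Sigma_h:|\Omega_\sigma|=\mathcal V_i\}$, or in $\Sigma_h$ if that set is empty. Let $w_i$ be the $H^{1/2}$-nearest point to $\hat w_i$ in $W_h(\sigma_i)$. Form $K_i$ from $\sigma_i$ and $w_i$ by \eqref{eq:K}.
\item \emph{Solve.} Given $S^n$, find $S$ on $[t^n,t^{n+1}]$ and $U_i\in X_h(\sigma_i)$ such that, for $i=1,\dots,m$ and all $v\in X_h(\sigma_i)$,
\begin{equation}\label{eq:scheme}
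\left\{\begin{aligned}
S_i'+(K_i+J)S_i&=P_h(B_{\sigma_i}U_i+a_i),\\
(\tau_L(DU_i),Dv)_{\Omega_{\sigma_i}}+\rho g(S_i-\sigma_i,B_{\sigma_i}v)&=-\rho g(\ez,v)_{\Omega_{\sigma_i}}.
\end{aligned}\right.
\end{equation}
\end{enumerate}
For $n=0,1$, start from $\hat\sigma_i=S^n$ and $\hat w_i=0$, and perform parts 2 and 3 a total of $2m+3$ times. Each pass uses the stage values of the preceding pass as predictors, and the last pass is accepted.

All domains in \eqref{eq:scheme} are known before the solve, and the system is linear when $p=2$. For $m=1$ it is one Stokes problem coupled to the surface unknowns. If also $\sigma_1=S^n$ and $w_1$, $J$, $a$ vanish, eliminating $S_1$ produces the term $\frac12\rho g\dt\,(P_hB_{\sigma_1}U_1,B_{\sigma_1}v)$. Up to the projection $P_h$, this is the stabilization of \cite{TLLA}. The new term $K_iS_i=K_i(S_i-\sigma_i)$ vanishes when the prediction is exact. Its purpose is to make the transport implicit.

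\subsection{Stability and volume conservation}
We need two classical properties of Gauss methods \cite[Ch.~IV]{HW}, and we include their short proofs.

\begin{lemma}[Gauss collocation]\label{lem:gauss}
Let $Y\in\mathcal P_m$ take values in a Hilbert space, and put $\tilde\beta_i=\beta_i(1-c_i)/c_i>0$. Then
\begin{align}
2\dt\sum_i\beta_i\langle Y_i',Y_i\rangle&=|Y^{n+1}|^2-|Y^n|^2,\label{eq:G1}\\
2\dt\sum_i\tilde\beta_i\langle Y_i',Y_i-Y^n\rangle&=\sum_i\beta_ic_i^{-2}|Y_i-Y^n|^2.\label{eq:G2}
\end{align}
If $\Gamma\ge0$ and $\langle Y_i',Y_i\rangle\le\Gamma$ for all $i$, then, with $C$ depending only on $m$,
\begin{equation}\label{eq:G3}
\max_i|Y_i|^2\le C(|Y^n|^2+\dt\,\Gamma).
\end{equation}
\end{lemma}
\begin{proof}
Rescale the step to $(0,1)$. The Gauss rule is exact in degree $2m-1$, which gives \eqref{eq:G1}. Write $Y-Y(0)=tZ$. The left side of \eqref{eq:G2} is
\[
2\int_0^1(1-t)\langle Z+tZ',Z\rangle\,dt=\int_0^1|Z|^2dt,
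\]
which is the right side. Finally, let $R=\max_i|Y_i-Y^n|$. Equivalence of norms on polynomials gives $\dt|Y_i'|\le CR$. Then \eqref{eq:G2} gives $R^2\le C\dt\,\Gamma+CR|Y^n|$, and \eqref{eq:G3} follows.
\end{proof}

Define the dissipation and the size of the source in step $n$ by
\[
\mathcal D^n=2\dt\sum_i\beta_i\Big(\frac1{\rho g}(\tau_L(DU_i),DU_i)_{\Omega_{\sigma_i}}+(JS_i,S_i)\Big),\qquad
\alpha^n=\dt\sum_i\beta_i\|a_i\|.
\]
Since $\tau_L(A):A\ge2\mu_0|A|^p$, the quantity $\mathcal D^n$ dominates the full viscous term $\frac{4\dt}{\rho g}\sum_i\beta_i\|\sqrt\mu\,DU_i\|_{L^2}^2$ in the total energy norm of \cite{TLLA}.

\begin{theorem}[Unconditional stability at every order]\label{thm:stab}
Let $m\ge1$ and $1<p\le2$, and let the mesh, $\dt>0$ and $S^0\in Z_h$ be arbitrary. Then every step of the scheme has exactly one solution. This solution satisfies
\begin{align}
\|S^{n+1}\|^2+\mathcal D^n&=\|S^n\|^2+2\dt\sum_i\beta_i(a_i,S_i),\label{eq:balance}\\
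\|S^n\|^2+\sum_{j<n}\mathcal D^j&\le\Big(\|S^0\|+C_m\sum_{j<n}\alpha^j\Big)^2,\label{eq:bound}\\
(S(t)-b_h,1)&=\mathcal V(t).\label{eq:volume}
\end{align}
Here $C_m$ depends only on $m$, and $C_1=1$. Every computational domain has thickness at least $1/L$ and surface slope at most $L$. If $a=0$ and $S^0\in\Sigma_h$, all these domains have the initial volume.
\end{theorem}
\begin{proof}
\textbf{(i) Solvability.} The nearest points in part 2 exist and are unique. By Lemma~\ref{lem:load}, the second equation of \eqref{eq:scheme} with $S_i=\phi$ reads
\begin{equation}\label{eq:reduced}
(\tau_L(DU_i),Dv)_{\Omega_{\sigma_i}}=-\rho g(\phi,B_{\sigma_i}v).
\end{equation}
A rigid motion that vanishes on the bed is zero, so $\|Dv\|_{L^2}$ is a norm on $X_h(\sigma_i)$. A continuous strongly monotone map of a Euclidean space is a homeomorphism. Thus \eqref{eq:reduced} has a unique solution $U_i(\phi)$, which is continuous in $\phi$.

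Subtracting two instances of \eqref{eq:reduced} and testing with $U_i(\phi)-U_i(\tilde\phi)$ shows that $\phi\mapsto-P_hB_{\sigma_i}U_i(\phi)$ is monotone. Hence so is
\[
F_i(\phi)=(K_i+J)\phi-P_hB_{\sigma_i}U_i(\phi).
\]
For fixed $S^n$, the stage values determine $S$. By \eqref{eq:G2}, the map $(S_i)_i\mapsto(S_i'+F_i(S_i))_i$ is strongly monotone on $Z_h^m$ for the inner product with weights $\tilde\beta_i$. It is continuous, and therefore bijective.

\step{(ii) Energy balance.} Test the first equation of \eqref{eq:scheme} with $S_i$, and test \eqref{eq:reduced} with $U_i$. Since $K_i$ is skew-symmetric,
\[
(S_i',S_i)+(JS_i,S_i)+\frac1{\rho g}(\tau_L(DU_i),DU_i)_{\Omega_{\sigma_i}}=(a_i,S_i).
\]
Now \eqref{eq:G1} gives \eqref{eq:balance}.

\step{(iii) Stability estimate.} By (ii), $(S_i',S_i)\le\|a_i\|\|S_i\|$. So \eqref{eq:G3} gives $\max_i\|S_i\|\le C(\|S^n\|+\alpha^n)$. For $m=1$ we have $S_1'=2(S_1-S^n)/\dt$, which gives $\|S_1\|\le\|S^n\|+\alpha^n/2$ directly. Let $\mathcal E_n^2$ be the left side of \eqref{eq:bound}. Then
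\[
\mathcal E_{n+1}^2\le\mathcal E_n^2+2\alpha^n\max_i\|S_i\|\le(\mathcal E_n+C_m\alpha^n)^2,
\]
and \eqref{eq:bound} follows by induction.

\step{(iv) Volume.} Test the first equation with $1$. We have $(K_iS_i,1)=0$ and $(B_{\sigma_i}U_i,1)=0$. The stabilization $J$ is understood, here and throughout, to annihilate constants, as every gradient or jump penalty does. Thus $(S_i',1)=\mathcal V_i'$, which gives \eqref{eq:volume}. The statements about the domains follow from part 2, since $S^0$ itself meets the volume constraint when $a=0$.
\end{proof}

\section{Error analysis}\label{sec:err}
\subsection{Convergence without a CFL condition}
We consider two families of surface spaces, each with an approximation operator $I_h$ and a spatial exponent $\lambda$.
\begin{itemize}
\item[\textbf{(U)}] \emph{Uniform periodic grids.} $\Op$ is the torus, $1/h\in\mathbb N$ and $J=0$. The space $Z_h$ consists of the $C^{k-1}$ tensor-product splines of degree $k$ on the lattice $h\mathbb Z^{d-1}$. For $k=1$ it may instead consist of the $\mathbb P_1$ functions on the triangulation by parallel diagonals. The operator $I_h$ is a local quasi-interpolant of order $k+1$ that commutes with lattice translations, and it is nodal if $k=1$. Put $\lambda=k+\frac12$.
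\item[\textbf{(G)}] \emph{General meshes.} $Z_h$ is the $\mathbb P_1$ space on a shape-regular quasi-uniform mesh, $k=1$, $I_h$ is nodal, and $(Jf,\chi)=\gamma h(\nabla f,\nabla\chi)$. Put $\lambda=1$ if there are no walls or if $\partial_ns=0$ on $\partial\Op$. Otherwise fix any $\lambda\in(0,\frac12)$.
\end{itemize}
For a continuous stress, the boundary conditions give $(n\cdot\sT n)\,\partial_ns=0$ at the contact line. So $\partial_ns=0$ is automatic wherever the normal wall stress there is nonzero.

In both settings $b_h$ is $b$ or $I_hb$. We use the standard inverse inequalities, the uniform boundedness of $P_h$ on $H^\theta$ for $0\le\theta\le1$, and the estimates
\[
\|f-I_hf\|_{W^{j,\infty}}\le Ch^{l-j}\|f\|_{W^{l,\infty}}\qquad(j=0,1,\quad 2\le l\le k+1).
\]
These estimates imply
\[
[I_hf]_h\le C\|f\|_{W^{2,\infty}},\qquad \|f-I_hf\|_{1/2}\le Ch^{k+1/2}\|f\|_{W^{k+1,\infty}}.
\]
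Let $\cA_h$ be the supremum of \eqref{eq:A} over $t$ and $\sigma\in\Sigma_h$, with $\tilde b=b_h$ and $X=X_h(\sigma)$. It is a pure approximation error, and Proposition~\ref{prop:rates} bounds it.

\begin{theorem}[Convergence]\label{thm:conv}
Assume (R) and either (U) or (G), and let $S^0=I_hs_0$. There are constants $L_0$ and $\gamma_0$, independent of $h$ and $\dt$, with the following property. Fix $L\ge L_0$ and, in case (G), $\gamma\ge\gamma_0L$. Then there are $C,h_0,\dt_0>0$ such that, for all $h\le h_0$ and all $\dt\le\dt_0$,
\begin{align*}
\|S(t)-s(t)\|_{1/2}+\|\sigma_i-s(t_i)\|_{1/2}+\|U_i-u(t_i)\|_{H^1(\Omega_{\sigma_i})}&\le C\eps,\\
\|\sigma_i-s(t_i)\|_{W^{1,\infty}}&\le C\eps^{1/3}
\end{align*}
on every step contained in $[0,\hat t\,]$, where
\[
\eps=\dt^{m+1}+h^\lambda+\cA_h .
\]
\end{theorem}

The proof follows three lemmas. From now on, $C$ may depend on $L$, $\gamma$ and the exact solution, but not on $h$ or $\dt$.

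\subsection{Consequences of the limiter}
\begin{lemma}[Interpolation and products]\label{lem:prod}
Let $\chi\in Z_h$ with $[\chi]_h\le C$. Then
\begin{gather}
\|\nabla\chi\|\le C\|\chi\|^{1/2},\qquad\|\nabla\chi\|_\infty\le C\|\chi\|^{1/3},\label{eq:GN}\\
\|P_h(f\partial_j\chi)\|_1\le C(\|\nabla\chi\|_\infty\|\nabla f\|+\|f\|),\qquad
\|P_h(f\partial_j\chi)\|_{1/2}\le C\|f\|_{1/2},\label{eq:prod}
\end{gather}
for all $f$ in $H^1$ and $H^{1/2}$, respectively.
\end{lemma}
\begin{proof}
\textbf{(i) Interpolation.} For $h\le\ell\le1$, the set $O=\Op\cap\{|x'-x|<\ell\}$ contains a ball of radius $c\ell$. Average $\nabla\chi$ against a smooth bump on this ball and integrate by parts. This gives
\[
|\nabla\chi(x)|\le C\ell+C\ell^{-d}\int_O|\chi| .
\]
By the inequalities of Young and Cauchy--Schwarz, and since $d\le3$,
\[
\|\nabla\chi\|\le C(\ell+\ell^{-1}\|\chi\|),\qquad\|\nabla\chi\|_\infty\le C(\ell+\ell^{-2}\|\chi\|).
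\]
For $\ell<h$ the same bounds follow from inverse inequalities. Taking $\ell$ to be a small fixed multiple of $\|\chi\|^{1/2}$ or of $\|\chi\|^{1/3}$ proves \eqref{eq:GN}.

\step{(ii) Products.} Let $F(x)$ be the average of $\partial_j\chi$ over $\Op$ with weight $(h-|x-x'|)_+$. The function $\partial_j\chi$ oscillates by at most $Ch$ on balls of radius $2h$. Hence
\[
|F|\le\|\nabla\chi\|_\infty,\qquad|\nabla F|\le C,\qquad|\partial_j\chi-F|\le Ch .
\]
Use the $H^1$ stability of $P_h$ for $fF$, and the inverse inequality for $P_h(f(\partial_j\chi-F))$. This proves the first bound in \eqref{eq:prod}. The second follows by interpolation with the obvious $L^2$ bound.
\end{proof}

The next lemma shows that the projections in \eqref{eq:K} change the transport operator only by a bounded one, even when the surface is nearly flat. This is the reason for the last constraint in $W_h(\sigma)$.

\begin{lemma}[Projected transport]\label{lem:proj}
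For $\sigma\in\Sigma_h$, $w\in W_h(\sigma)$ and $f\in Z_h$,
\[
\|Kf-N_wf\|_{1/2}\le C\|f\|,\qquad\|Kf-P_h(w\cdot\nabla f)\|_{1/2}\le C\|f\|_{1/2}.
\]
\end{lemma}
\begin{proof}
Put $\sigma_0=\sigma-\bar\sigma$ and $r=\|\sigma_0\|\le C$. If $r=0$, then $w=0$ and there is nothing to prove. Otherwise $\Pi=I-Q_\sigma$ is the projection onto the span of the orthonormal functions $\varphi_0=|\Op|^{-1/2}$ and $\varphi_1=\sigma_0/r$. We have $K-N_w=-N_w\Pi-\Pi N_wQ_\sigma$, and $N_w$ is skew-symmetric. Therefore
\[
\|Kf-N_wf\|_{1/2}\le\|f\|\sum_{l=0,1}\big(\|N_w\varphi_l\|_{1/2}+\|N_w\varphi_l\|\,\|\varphi_l\|_{1/2}\big).
\]
The term $l=0$ is bounded by \eqref{eq:prod}. For $l=1$, use $\|w\|\le\|w\|_{1/2}\le Lr$ and \eqref{eq:GN} to get
\[
\|\nabla w\|_\infty+\|\nabla\sigma\|_\infty\le Cr^{1/3},\qquad\|\sigma_0\|_1\le Cr^{1/2},\qquad\|\sigma_0\|_{1/2}\le Cr^{3/4}.
\]
Thus $\|N_w\sigma_0\|\le Cr^{4/3}$, and so $\|N_w\varphi_1\|\,\|\varphi_1\|_{1/2}\le Cr^{1/12}$.

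It remains to bound $\|N_w\varphi_1\|_{1/2}$. By \eqref{eq:prod}, $\|P_h(w\cdot\nabla\sigma)\|_{1/2}\le Cr$. The function $q=P_h(\sigma_0\nabla\cdot w)$ satisfies $\|q\|\le Cr^{4/3}$ and, by \eqref{eq:prod}, $\|q\|_1\le Cr^{5/6}$. Hence $\|q\|_{1/2}\le Cr^{13/12}$, and $\|N_w\varphi_1\|_{1/2}\le C$. This proves the first claim. The second follows by applying \eqref{eq:prod} to $f\,\nabla\cdot w$.
\end{proof}

\subsection{Discrete transport in $H^{1/2}$}
In case (U), let $\delta_jf=(f(\cdot+h\mathbf e_j)-f)/h$ and $\Lambda^2=I+\sum_j\delta_j^*\delta_j$ on $Z_h$. In case (G), define $A_h$ on $Z_h$ by $(A_hf,\chi)=(\nabla f,\nabla\chi)$, and let $\Lambda^2=I+A_h$. In both cases $\Lambda$ is the positive square root, and it commutes with $J$. Put
\[
(f,\chi)_*=(f,\Lambda\chi),\qquad\|f\|_*^2=(f,f)_*,\qquad|f|_J^2=(Jf,f)_*\ge0 .
\]

\begin{lemma}[Transport stability and consistency]\label{lem:transport}
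The norms $\|\cdot\|_*$ and $\|\cdot\|_{1/2}$ are uniformly equivalent on $Z_h$. There is a constant $\gamma_0$ such that, if $\gamma\ge\gamma_0L$ in case (G), then
\begin{equation}\label{eq:tstab}
(N_wf,f)_*\ge-C\|f\|_*^2-\tfrac12|f|_J^2\qquad(w\in W_h(\sigma),\ f\in Z_h).
\end{equation}
Let $\|y\|_{W^{k+2,\infty}}\le C$, with $\partial_ny=0$ if there are walls and $\lambda=1$. Then
\begin{equation}\label{eq:tcons}
\big|\big(P_h(u^\perp\cdot\nabla(I_hy-y))+JI_hy,\,f\big)_*\big|\le Ch^\lambda(\|f\|_*+|f|_J).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{(i) Norms.} In case (U), write $f=\sum_\alpha f_\alpha\varphi(x/h-\alpha)$ in the B-spline or hat basis, which is $L^2$-stable. We have $\partial_j\varphi=\varphi_j-\varphi_j(\cdot-\mathbf e_j)$, where $\varphi_j$ is the bounded, compactly supported box spline with the direction $\mathbf e_j$ removed. Put $R_jf=\sum_\alpha f_\alpha\varphi_j(x/h-\alpha-\mathbf e_j)$. Then
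\begin{equation}\label{eq:box}
\partial_jf=\delta_jR_jf=R_j\delta_jf,\qquad\|R_jf\|\le C\|f\| .
\end{equation}
Also $\|\delta_jf\|\le\|\partial_jf\|$, so $\|\Lambda f\|$ is equivalent to $\|f\|_1$. In case (G) the two are equal. Interpolation, applied to the inclusion of $Z_h$ and to $P_h$, gives the equivalence of $\|\cdot\|_*$ and $\|\cdot\|_{1/2}$.

\step{(ii) Stability in $H^1$.} Put $T=N_w+\frac12J$. We claim that
\begin{equation}\label{eq:H1}
(\Lambda Tf,\Lambda f)\ge-C\|\Lambda f\|^2 .
\end{equation}
In case (U), $P_h$ commutes with lattice translations, so
\[
\delta_jN_wf=N_{w(\cdot+h\mathbf e_j)}\delta_jf+N_{\delta_jw}f .
\]
By skew-symmetry, $(\Lambda N_wf,\Lambda f)=\sum_j(N_{\delta_jw}f,\delta_jf)$. Since $\|\delta_jw\|_{W^{1,\infty}}\le C[w]_h$, this proves \eqref{eq:H1}.

In case (G),
\[
(\Lambda N_wf,\Lambda f)=(w\cdot\nabla f,A_hf)+\tfrac12(\nabla P_h(f\,\nabla\cdot w),\nabla f).
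\]
The last term is $O(\|f\|_1^2)$ by \eqref{eq:prod}. Let $\Phi$ solve $-\Delta\Phi=A_hf$ with Neumann or periodic conditions. Up to a constant, $f$ is the Ritz projection of $\Phi$. The $H^2$ regularity on convex domains and the inverse inequality give
\[
\|\nabla(\Phi-f)\|\le\tfrac12\gamma_0h\|A_hf\|\le C\|\nabla f\|,
\]
where $\gamma_0$ depends only on $\Op$ and the mesh regularity. Because $w\cdot n=\partial_n\Phi=0$, integration by parts yields
\[
-(w\cdot\nabla\Phi,\Delta\Phi)=\int_{\Op}\nabla\Phi\cdot(\nabla w)\nabla\Phi-\tfrac12(\nabla\cdot w)|\nabla\Phi|^2=O(\|f\|_1^2).
\]
Therefore $(\Lambda N_wf,\Lambda f)\ge-C\|f\|_1^2-\frac12\gamma_0Lh\|A_hf\|^2$. Since $(\Lambda Jf,\Lambda f)\ge\gamma h\|A_hf\|^2$, we again obtain \eqref{eq:H1}.

\step{(iii) Stability in $H^{1/2}$.} We have $(Tf,f)\ge0$. Together with \eqref{eq:H1}, this gives
\[
\|e^{-tT}f\|\le\|f\|,\qquad\|\Lambda e^{-tT}f\|\le e^{Ct}\|\Lambda f\|\qquad(t\ge0).
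\]
By interpolation, $\|e^{-tT}f\|_*\le e^{Ct/2}\|f\|_*$. Differentiating at $t=0$ proves \eqref{eq:tstab}.

\step{(iv) Consistency in case (U).} We use the cancellation on uniform grids known from \cite{TW}. Put $\psi=I_hy-y$. Since $\delta_j$ commutes with $I_h$, we have $\|\psi\|+\|\delta_j\psi\|\le Ch^{k+1}$. For $\chi\in Z_h$, integration by parts and \eqref{eq:box} give
\[
|(u^\perp\cdot\nabla\psi,\chi)|=\Big|(\psi\,\nabla\cdot u^\perp,\chi)+\sum_j(\delta_j^*(u_j^\perp\psi),R_j\chi)\Big|\le Ch^{k+1}\|\chi\|.
\]
The inverse inequality now gives $\|P_h(u^\perp\cdot\nabla\psi)\|_{1/2}\le Ch^{k+1/2}$.

\step{(v) Consistency in case (G).} Put $q=\Lambda f$ and $\mathcal N=\|f\|_*+|f|_J$. Since $h\|q\|_*^2=h\|f\|_*^2+\gamma^{-1}|f|_J^2$, we have
\[
h\|q\|_1\le Ch^{1/2}\|q\|_{1/2}\le C\mathcal N .
\]
With $\psi=I_hy-y$, the inner product in \eqref{eq:tcons} equals
\[
-(\psi,\nabla\cdot(u^\perp q))+\gamma h(\nabla\psi,\nabla q)-\gamma h(P_h\Delta y,f)_*+\gamma h\int_{\partial\Op}q\,\partial_ny .
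\]
The first two terms are bounded by $Ch^2\|q\|_1\le Ch\mathcal N$, and the third by $Ch\|f\|_*$. The last term vanishes if $\lambda=1$. Otherwise the trace and inverse inequalities bound it by
\[
Ch\|q\|_{1-\lambda}\le Ch^{\lambda+1/2}\|q\|_{1/2}\le Ch^\lambda\mathcal N .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
\step{(i) Comparison function.} Define $y\in\mathcal P_m$ by $y(0)=s_0$ and $y_i'=\partial_ts(t_i)$. In $W^{k+2,\infty}$ we have $y'-\partial_ts=O(\dt^m)$. The integral of this difference over a whole step is $O(\dt^{m+2})$, because the Gauss rule is exact in degree $2m-1\ge m$. Hence
\[
\|y(t)-s(t)\|_{W^{k+2,\infty}}\le C\dt^{m+1}.
\]
If $\partial_ns=0$, then $\partial_ny=0$. Put $e=S-I_hy$, so that $e^0=0$. For one pass of parts 2 and 3, define the errors of the input and the output by
\begin{align*}
\eta_s&=\max_i\|\hat\sigma_i-s(t_i)\|_{1/2},&\eta_w&=\max_i\|\hat w_i-u^\perp(t_i)\|_{1/2},\\
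o_s&=\max_i\|S_i-s(t_i)\|_{1/2},&o_w&=\max_i\big(\|U_i-u(t_i)\|_{H^1}+\|U_i|_{\sigma_i}-u|_s(t_i)\|_{1/2}\big).
\end{align*}
In (ii) and (iii) we work at one stage and omit its index.

\step{(ii) The limiter keeps the accuracy.} Choose $L_0$ larger than the constant $C_0$ in \eqref{eq:small} and than
\[
\|Du\|_{L^\infty(\Omega(t))},\quad 1+\|b_h\|_\infty,\quad 1+[I_hs]_h,\quad [I_hu^\perp]_h,\quad 2/\min(s-b)
\]
for all $t$ and $h$. By Lemma~\ref{lem:load}, $(\partial_ts,1)=(a,1)$. So $\mathcal V-(y-b_h,1)$ is the constant $(I_hs_0-s_0,1)$. Adding a constant of size $O(\dt^{m+1}+h^{k+1})$ to $I_hs$ therefore gives a surface $\sigma^*$ with the prescribed volume. For small $h_0$ and $\dt_0$ it lies in $\Sigma_h$. Projection onto a convex set is nonexpansive, so $\|\sigma-\sigma^*\|_{1/2}\le\|\hat\sigma-\sigma^*\|_{1/2}$. Thus
\begin{equation}\label{eq:lims}
\|\sigma-s\|_{1/2}\le\eta_s+C\eps .
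\end{equation}
Let $w^*=\theta I_hu^\perp$, with the largest $\theta\in[0,1]$ for which $w^*\in W_h(\sigma)$. By \eqref{eq:small},
\[
\|I_hu^\perp-w^*\|_{1/2}=\big(\|I_hu^\perp\|_{1/2}-L\|\sigma-\bar\sigma\|\big)_+\le C\eps+L\|\sigma-s\|.
\]
Nonexpansiveness again gives
\begin{equation}\label{eq:limw}
\|w-u^\perp\|_{1/2}\le C(\eta_s+\eta_w+\eps).
\end{equation}

\step{(iii) Error equation.} Put $\xi=\sigma-I_hy$. Then $[\xi]_h\le C$ and $\|\xi\|_{1/2}\le C(\eta_s+\eps)$. Since $K\sigma=0$, we have $KS=Ke-K\xi$. Moreover,
\[
B_\sigma U-B_su=(U|_\sigma-u|_s)\cdot\nu_\sigma-u^\perp\cdot\nabla(\sigma-s).
\]
Subtracting the surface equation in \eqref{eq:model} from \eqref{eq:scheme} therefore gives
\[
e'+(K+J)e=r_1+r_2+r_3-r_4,
\]
where
\begin{align*}
r_1&=P_h\big((U|_\sigma-u|_s)\cdot\nu_\sigma\big),\\
r_2&=K\xi-P_h(w\cdot\nabla\xi)+P_h\big((w-u^\perp)\cdot\nabla\xi\big),\\
r_3&=P_h\big(\partial_ts-I_h\partial_ts-u^\perp\cdot\nabla(y-s)\big),\\
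r_4&=P_h\big(u^\perp\cdot\nabla(I_hy-y)\big)+JI_hy .
\end{align*}
Without $K$, the term $r_2$ would be $-P_h(u^\perp\cdot\nabla\xi)$, which loses a derivative.

By \eqref{eq:prod}, Proposition~\ref{prop:stokes} and \eqref{eq:lims}, we have $\|r_1\|_*\le C(\|e\|_*+\eta_s+\eps)$. By Lemma~\ref{lem:proj}, \eqref{eq:prod} and \eqref{eq:limw}, we have $\|r_2\|_*\le C(\eta_s+\eta_w+\eps)$. Step (i) gives $\|r_3\|_*\le C\eps$, and \eqref{eq:tcons} controls $r_4$. Finally, Lemma~\ref{lem:proj} and \eqref{eq:tstab} give
\[
((K+J)e,e)_*\ge\tfrac12|e|_J^2-C\|e\|_*^2 .
\]
After Young's inequality we obtain
\begin{equation}\label{eq:stage}
(e_i',e_i)_*\le C(\|e_i\|_*+\eta_s+\eta_w)\|e_i\|_*+C\eps^2 .
\end{equation}

\step{(iv) One pass.} Apply \eqref{eq:G3} to \eqref{eq:stage}. For $\dt\le\dt_0$, with $\dt_0$ independent of $h$, the terms in $\max_i\|e_i\|_*$ can be absorbed. This gives the first inequality below. Proposition~\ref{prop:stokes} gives the second, and \eqref{eq:G1} gives the third:
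\begin{align}
o_s+\max_i\|e_i\|_*&\le C\big(\|e^n\|_*+\dt(\eta_s+\eta_w)+\eps\big),\label{eq:p1}\\
o_w&\le C(\eta_s+o_s+\eps),\label{eq:p2}\\
\|e^{n+1}\|_*^2&\le\|e^n\|_*^2+C\dt\,(\|e^n\|_*+\eta_s+\eta_w+\eps)^2.\label{eq:p3}
\end{align}

\step{(v) Start-up.} Let $n\in\{0,1\}$, and suppose that $\|e^n\|_*\le C\eps$. Number the passes $l=0,\dots,2m+2$, and let $\eta^{(l)}=\eta_s+\dt^{1/2}\eta_w$ in pass $l$. The output of one pass is the input of the next, so \eqref{eq:p1} and \eqref{eq:p2} give
\[
\eta^{(l+1)}\le C(\eps+\dt^{1/2}\eta^{(l)}),\qquad\eta^{(0)}\le C(\eps+\dt^{1/2}).
\]
Hence $\eta^{(2m+1)}\le C\eps$. Using \eqref{eq:p1} and \eqref{eq:p2} once more, we find $\eta_s+\eta_w\le C\eps$ in the last pass. Then \eqref{eq:p3} gives $\|e^{n+1}\|_*\le C\eps$. Since $e^0=0$, this applies to both starting steps.

\step{(vi) Later steps.} Let a star denote the maximum over the accepted passes of steps $0,\dots,n$. The extrapolation weights depend only on $m$, and the extrapolation errors of $s$ and $u^\perp$ are $O(\dt^{m+1})$ in $H^{1/2}$. Together with (v), this gives
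\[
\eta_s^\star\le C(o_s^\star+\eps),\qquad\eta_w^\star\le C(o_w^\star+\eps).
\]
By \eqref{eq:p2}, it follows that $\eta_s^\star+\eta_w^\star+o_w^\star\le C(o_s^\star+\eps)$. Insert this in \eqref{eq:p1} and decrease $\dt_0$ if necessary. Then
\[
\eta_s^\star+\eta_w^\star+o_s^\star+o_w^\star\le C\big(\max_{j\le n}\|e^j\|_*+\eps\big).
\]
Now \eqref{eq:p3} and the discrete Gr\"onwall lemma give $\|e^n\|_*\le C\eps$ for all $n$. The same bound follows for all stage errors. It also holds for $e(t)$, which is determined by $e^n$ and the $e_i$. With \eqref{eq:lims}, this proves the first estimate of the theorem. The second follows from \eqref{eq:GN} applied to $\sigma_i-I_hs(t_i)$, because $h^k\le\eps^{1/3}$. \qed

\subsection{Convergence rates for specific elements}
We finish by bounding $\cA_h$ for two choices of velocity space.

\emph{Taylor--Hood elements.} Let $Z_h$ be a $\mathbb P_1$ space and $b_h=I_hb$. Extrude the surface mesh into $\lceil1/h\rceil$ equal layers of prisms in $\hat\Omega$, and split them conformingly into simplices. Move each vertex $(x,\zeta)$ to $(x,b_h+\zeta(\sigma-b_h))$. Split at its barycentre any simplex that has no interior vertex. Let $X_h(\sigma)$ consist of the continuous $\mathbb P_2$ fields in $V(b_h,\sigma)$ whose divergence is orthogonal to the continuous $\mathbb P_1$ functions.

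\emph{Divergence-free splines.} In case (U) with smooth $b$, take $b_h=b$. Let $X_h(\sigma)$ consist of the restrictions to $\Omega_\sigma$ of the fields
\[
v_x(x,z)=\chi(x,z-b(x)),\qquad v_z(x,z)=-\int_{b(x)}^z\nabla_x\cdot v_x(x,z')\,dz'.
\]
Here $\chi$ is an $\mathbb R^{d-1}$-valued tensor-product spline of degree $2k+2$, maximal smoothness and mesh size $h$ on a sufficiently tall slab, with $\chi(x,0)=0$.

\begin{proposition}[Spatial rates]\label{prop:rates}
Under (R), Taylor--Hood elements satisfy $\cA_h\le Ch^{p/2}$. If $b,s,u,\pi$ are smooth, they satisfy $\cA_h\le Ch^{3p/4}$, and the divergence-free splines satisfy $\cA_h\le Ch^{k+1/2}$.
\end{proposition}
\begin{proof}
\textbf{(i) Taylor--Hood elements.} Every simplex of a split prism has a vertical edge. On such a simplex, the vertex map has bounded gradient and stretches vertically by a nodal value of $\sigma-b_h\ge1/L$. The meshes are therefore shape-regular and quasi-uniform, uniformly for $\sigma\in\Sigma_h$.

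On such meshes, when every simplex has an interior vertex, the inf-sup condition holds for velocities that vanish on the boundary and pressures with mean zero. Its constant depends only on the mesh regularity and the Lipschitz character of the domain \cite{Ver}, \cite[Ch.~8]{BBF}. The field $(z-b_h)\ez$ has divergence one and controls the constant pressure. Since the extended $u$ is divergence-free, its distance to $X_h(\sigma)$ is at most $C$ times its distance to the $\mathbb P_2$ fields in $V(b_h,\sigma)$.

Take the Lagrange interpolant of $u$ and set its nodal values on the bed to zero. These values are $O(h^2)$, so the gradient changes by $O(h)$ on a set of measure $O(h)$. The $H^1$ error is thus $O(h)$ under (R), and $O(h^{3/2})$ for smooth solutions. The pressure term in \eqref{eq:A} is $O(h)$ and $O(h^2)$, respectively. Finally, $\|b_h-b\|_{1/2}\le Ch^{3/2}$.

\step{(ii) Splines.} The bed and pressure terms in \eqref{eq:A} vanish. The exact $u_z$ is obtained from $u_x$ by the same integral as $v_z$ from $v_x$. For a spline quasi-interpolant $\chi$ we therefore have
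\[
\|u-v\|_{H^1}\le C\|u_x-v_x\|_{H^2}\le Ch^{2k+1}.
\]
Since $p>1$, this gives $\cA_h\le Ch^{(2k+1)p/2}\le Ch^{k+1/2}$.
\end{proof}

For smooth solutions on uniform periodic grids, the spline scheme therefore has error
\[
O(\dt^{m+1}+h^{k+1/2})\qquad\text{for all } m,k\ge1\text{ and }1<p\le2 .
\]
The spatial order is that of best approximation from $Z_h$ in $H^{1/2}$. On the same grids, for a Newtonian fluid, one stage with Taylor--Hood elements gives $O(\dt^2+h^{3/2})$ without any edge stabilization.

\section{Final remarks}\label{sec:final}
We have shown that the energy balance and volume conservation of the Stokes/free-surface problem can be kept at every order and for every time step, with the geometry fixed before each solve. The same schemes converge with no CFL condition, and Lipschitz control of the computational surface is a conclusion rather than an assumption.

The results have limits. Theorem~\ref{thm:conv} assumes a regular exact solution of positive thickness. It does not prove that one exists, and for $p<2$ or in the presence of walls this regularity is a real restriction. Convergence also requires $L$ to exceed certain norms of that solution, whereas stability does not. The limiter keeps the domain boundary $\sigma$ above the bed but does not constrain $S$, so \eqref{eq:volume} concerns a signed volume. Moving margins, as in \cite{Bue}, are not covered. We do not claim that the rates on general meshes, or those of Taylor--Hood elements for $p<2$, are sharp.

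Compared with the scheme of \cite{TLLA}, each step requires convex projections on the surface mesh and the solution of a nonsymmetric system. We have not tested the schemes numerically, and their practical cost remains to be measured.

\begin{thebibliography}{99}\small
\bibitem{AHL} J.~Ahlkrona, A.~C.~J.~Henry, A.~L\"ofgren, A fully implicit second order method for viscous free surface Stokes flow -- application to glacier simulations, \emph{Geosci. Model Dev.} 19 (2026), 2333--2348.
\bibitem{ABDQ} E.~Audusse, G.~R.~Barrenechea, A.~Decoene, P.~Quemar, Stability analysis of a finite element approximation for the Navier--Stokes equation with free surface, \emph{ESAIM Math. Model. Numer. Anal.} 58 (2024).
\bibitem{BGV} G.~Bai, H.~Garcke, S.~Veerapaneni, A convergent finite element method for two-phase Stokes flow driven by surface tension, arXiv:2509.20111.
\bibitem{BL} J.~W.~Barrett, W.~B.~Liu, Quasi-norm error bounds for the finite element approximation of a non-Newtonian flow, \emph{Numer. Math.} 68 (1994), 437--456.
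\bibitem{BBF} D.~Boffi, F.~Brezzi, M.~Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.
\bibitem{Bue} E.~Bueler, Surface elevation errors in finite element Stokes models for glacier evolution, arXiv:2408.06470.
\bibitem{DE} L.~Duchemin, J.~Eggers, A general method to remove the stiffness of PDEs, arXiv:1308.1621.
\bibitem{GZW} Y.~Gong, J.~Zhao, Q.~Wang, Arbitrarily high-order linear schemes for gradient flow models, arXiv:1910.07211.
\bibitem{HW} E.~Hairer, G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.
\bibitem{KMM} B.~J.~P.~Kaus, H.~M\"uhlhaus, D.~A.~May, A stabilization algorithm for geodynamic numerical simulations with a free surface, \emph{Phys. Earth Planet. Inter.} 181 (2010), 12--20.
\bibitem{KWD} S.~C.~Kramer, C.~R.~Wilson, D.~R.~Davies, An implicit free surface algorithm for geodynamical simulations, \emph{Phys. Earth Planet. Inter.} 194--195 (2012), 25--37.
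\bibitem{Lan} D.~Lannes, Well-posedness of the water-waves equations, \emph{J. Amer. Math. Soc.} 18 (2005), 605--654.
\bibitem{LMQ} B.~Li, S.~Ma, W.~Qiu, Optimal convergence of the arbitrary Lagrangian--Eulerian interface tracking method for two-phase Navier--Stokes flow without surface tension, \emph{IMA J. Numer. Anal.} (2025), arXiv:2501.07117.
\bibitem{LAH} A.~L\"ofgren, J.~Ahlkrona, C.~Helanow, Increasing stable time-step sizes of the free-surface problem arising in ice-sheet simulations, \emph{J. Comput. Phys. X} 16 (2022), 100114.
\bibitem{NGSP} K.~Norouzi Moghanjoghi, J.~Garc\'ia-Pintado, D.~R.~Shapero, M.~Perez-Gussinye, Variational derivation of the weak form for viscous flows involving free surfaces with implications for geodynamic simulations, arXiv:2610.12152.
\bibitem{OSY} O.~A.~Oleinik, A.~S.~Shamaev, G.~A.~Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, 1992.
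\bibitem{TW} V.~Thom\'ee, B.~Wendroff, Convergence estimates for Galerkin methods for variable coefficient initial value problems, \emph{SIAM J. Numer. Anal.} 11 (1974), 1059--1068.
\bibitem{TLLA} I.~Tominec, L.~Lundgren, A.~L\"ofgren, J.~Ahlkrona, Free-surface Stokes problem: stability estimates and time-step improvements, \emph{IMA J. Numer. Anal.} (2026), doi:10.1093/imanum/drag117, arXiv:2506.10447.
\bibitem{Ver} R.~Verf\"urth, Error estimates for a mixed finite element approximation of the Stokes equations, \emph{RAIRO Anal. Num\'er.} 18 (1984), 175--182.
\end{thebibliography}
\end{document}
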